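\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\pd{\operatorname{pd}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Rel{\operatorname{Rel}}
\newcommand\mm{{\mathfrak{m}}}
\newcommand\pp{{\mathfrak{p}}}
\newcommand\fa{{\mathfrak{a}}}
\newcommand\BB{{\mathcal{B}}}
\newcommand\EE{{\mathcal{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Koszul algebras, codimension, resolutions]{Koszul algebras, codimension, and the size of free resolutions}
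\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Koszul domain of codimension $c$, over an algebraically closed field
of characteristic other than two, has projective dimension at most $4c$ and total Betti
number at most $2^{12c}$. Nothing is assumed about the singularities, the number of
variables or the number of equations. The same bounds hold for reduced Koszul algebras,
with $c$ the largest codimension of a component. For an arbitrary Koszul algebra defined by
$g$ quadrics, the total Betti number is at most $2^g(15g/c)^{3c}$. When $c=o(g)$, this
agrees up to a subexponential factor with the bound $2^g$ suggested by
a question of Avramov, Conca and Iyengar.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Our main result, Theorem~\ref{thm:main}, implies that the length of the minimal free
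resolution of a Koszul domain is bounded linearly by its codimension.
We first fix the terminology, which for Koszul algebras originates with Priddy \cite{Pri}.
In all that follows, $k$ is an algebraically closed field of characteristic different from $2$.

\begin{definition}
\label{defn:koszul}
Let $S=k[x_1,\ldots,x_n]$ have its standard grading and irrelevant ideal $\mm$.
Let $I\subseteq \mm^2$ be a nonzero homogeneous ideal, and put $R=S/I$.
Call $R$ {\it Koszul} if $\Tor^R_i(k,k)_j=0$ for $i\neq j$.
In that case $I$ is generated by its space $I_2$ of quadrics.

The {\it Betti numbers} $\beta_i(R):=\dim_k\Tor_i^S(R,k)$ and the
{\it projective dimension} $\pd R$ always refer to $R$ as an $S$-module. We write
\begin{enumerate}
\item[$\bullet$] $g:=\dim_k I_2$ for the number of defining quadrics,
\item[$\bullet$] $c$ for the height of $I$, also called the {\it codimension} of $R$, and
\item[$\bullet$] $b$ for the largest height of a minimal prime of $I$.
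\end{enumerate}
\end{definition}

One always has $c\leq b\leq \pd R$, and $R$ is Cohen-Macaulay exactly when $\pd R=c$.
There is no general inequality in the other direction: by work of Evans and Griffith \cite{EG},
prime ideals of height two can have arbitrarily large projective dimension.

We now recall three classes of Koszul algebras in which $\pd R$ is nevertheless at most a small
multiple of $c$. The first two come from Stanley-Reisner ideals and affine semigroups, the
commutative settings in which Reiner and Stamate \cite{RS} compare the Koszul property with the
Cohen-Macaulay property of complexes and posets.

\subsection{Stanley-Reisner rings}

By a theorem of Fr\"oberg \cite{Fr}, a Stanley-Reisner ring is Koszul if and only if
its ideal is the edge ideal of a graph. If this ideal is unmixed of height $c$,
then the graph has at most $2c$ non-isolated vertices; see Gitler and Valencia \cite{GV}.
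Hilbert's syzygy theorem then gives the following.

\begin{proposition}
\label{prop:SR}
If the Stanley-Reisner ring $R$ of a pure simplicial complex is Koszul, then $\pd R\leq 2c$.
\end{proposition}

\subsection{Affine semigroup rings}

A graded affine semigroup ring is Koszul if and only if the open intervals of the
semigroup are Cohen-Macaulay posets \cite{PRS,RS}. Its lattice of relations has rank $c$ and is
then spanned rationally by the exponent vectors of $c$ quadratic binomials.
Hence at most $4c$ variables occur in the defining equations.

\begin{proposition}
\label{prop:toric}
If a graded affine semigroup ring $R$ is Koszul, then $\pd R\leq 4c$.
\end{proposition}

\noindent
By contrast, the bound of Peeva and Sturmfels \cite{PS} for arbitrary lattice ideals is $2^c-1$.

\subsection{Smooth varieties}

The third class is geometric. Hartshorne's conjecture \cite{Har} on smooth varieties of
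small codimension is known for varieties defined by quadrics.

\begin{theorem}[Ionescu and Russo \cite{IR}]
\label{thm:IR}
A smooth irreducible nondegenerate complex projective variety of codimension $c$ and
dimension at least $2c+1$, cut out scheme-theoretically by quadrics, is a complete intersection.
\end{theorem}

\noindent
Consequently, if the coordinate ring $R$ of a smooth complex projective variety is Koszul, then $\pd R\leq 3c$.

\subsection{The general case and the main result}

Apart from complete intersections, each of these three bounds comes from counting variables.
No such count is possible for a general Koszul variety, since intersecting with a quadric of
large rank introduces arbitrarily many variables at the cost of one codimension.

Earlier work on general Koszul algebras has mostly sought bounds in terms of $g$.
Avramov, Conca and Iyengar \cite[Question 6.5]{ACI} asked whether
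\begin{equation}
\label{eq:ACI}
\beta_i(R)\leq\binom{g}{i}\ \text{ for all } i,\quad\text{and in particular whether}\quad \pd R\leq g .
\end{equation}
For monomial ideals this follows from the Taylor resolution. It was proven for $g\leq 3$ by
Boocher, Hassanzadeh and Iyengar \cite{BHI}, for almost complete intersections by
Mastroeni \cite{Mas}, and for $g=4$ by Mantero and Mastroeni \cite{MM}.
For any ideal of $g$ quadrics, Ananyan and Hochster \cite{AH} bound $\pd R$ by a quantity of order $g2^g$.
When $I$ is prime one has Castelnuovo's inequality $g\leq\binom{c+1}{2}$, and this gives a bound
on $\pd R$ that is exponential in $c^2$. For bounds on the linear strand of a prime ideal
in terms of its height, see Caviglia and De Stefani \cite{CD}.

Our result replaces the number of variables by the rank of the {\it Jacobian matrix}
$(\partial Q_a/\partial x_i)$ of a basis $Q_1,\ldots,Q_g$ of $I_2$.

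\begin{theorem}
\label{thm:main}
Let $R=S/I$ be a Koszul algebra of codimension $c$, and let $\fa\subseteq I$ be a
homogeneous radical ideal. Assume that the Jacobian matrix of $I$ has rank at most $\rho$ over
the residue field of each minimal prime of $\fa$. Then
$$
\pd R\leq 2c+2\rho
\qquad\text{and}\qquad
\sum_i\beta_i(R)\leq 2^{\rho+3c}\binom{2\rho+4c}{2c}\binom{\rho+c}{c}.
$$
\end{theorem}

The choice $\fa=I$ gives the principal consequence. Up to the value of the constant,
it contains all three bounds above.

\begin{corollary}
\label{cor:reduced}
A reduced Koszul algebra $R$ has
$$
\pd R\leq 2c+2b\leq 4b\qquad\text{and}\qquad \sum_i\beta_i(R)\leq 2^{12b}.
$$
In particular, a Koszul domain has $\pd R\leq 4c$.
\end{corollary}

Both orders of growth are optimal, as complete intersections of quadrics show.
Geometrically, one obtains a vanishing theorem in small codimension which allows arbitrary singularities.

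\begin{corollary}
\label{cor:vanishing}
Let $X\subset\PP^N$ be a reduced nondegenerate closed subscheme whose homogeneous coordinate ring
is Koszul and whose components have codimension at most $b$. Then
$$
H^i(\PP^N,\mathcal{I}_X(j))=0\qquad\text{for all }j\in\ZZ\text{ and }1\leq i\leq N-4b .
$$
\end{corollary}

At the other extreme, the choice $\fa=0$ applies to every Koszul algebra.
Let $\ell$ be the Krull dimension of $k[Q_1,\ldots,Q_g]$, that is, the analytic spread of $I$.
Recall that $c\leq\ell\leq g$.

\begin{corollary}
\label{cor:all}
Every Koszul algebra $R$ has
$$
\pd R\leq 2c+2\ell\qquad\text{and}\qquad
\sum_i\beta_i(R)\leq 2^{\ell}\left(\frac{15\ell}{c}\right)^{3c}.
$$
\end{corollary}

These results bear on question \eqref{eq:ACI} as follows.

\begin{corollary}
\label{cor:ACI}
Let $R$ be a Koszul algebra.
\begin{enumerate}
\item[(i)] If $R$ is reduced and $g\geq 4b$, then $\pd R\leq g$.
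\item[(ii)] If $R$ is reduced and $g>4b$, then $\beta_i(R)\leq\binom gi$ for all $i\geq 12b/\log_2(g/4b)$.
\item[(iii)] In general, $\sum_i\beta_i(R)\leq 2^{(1+o(1))g}$ as $c/g\to 0$.
\end{enumerate}
\end{corollary}

We do not settle \eqref{eq:ACI} in general, and we do not know the best constant in
Corollary~\ref{cor:reduced}.

\vskip .1in

Here is the plan of the paper.

Section~\ref{sec:dual} collects two facts about the quadratic dual algebra of $R$.

Section~\ref{sec:tor} is the only place where the Koszul property is used. It associates to
an auxiliary choice, called a gauge, an explicit subalgebra of the Koszul complex of $R$,
and shows that this subalgebra represents all of $\Tor^S(R,k)$; see Theorem~\ref{thm:cycles}.

Section~\ref{sec:subspace} finds a linear subspace of codimension at most $2c$ on which the
quadrics have no linear syzygies, and constructs an exponential map on it.

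Section~\ref{sec:bounds} builds a gauge from this exponential, and evaluates the resulting subalgebra
at the minimal primes of $\fa$. This proves Theorem~\ref{thm:main}, and the corollaries are then deduced.

Section~\ref{sec:examples} compares the bounds with examples.

\section{The quadratic dual}
\label{sec:dual}

Let $V=S_1$, and let $L=V^*$ have basis $v_1,\ldots,v_n$ dual to $x_1,\ldots,x_n$.
We regard elements of $S$ as functions on $L$. The {\it polar form} of a quadric $Q$ is
$$
Q(u,v):=Q(u+v)-Q(u)-Q(v),
$$
which is also the derivative of $Q$ at the point $u$ in the direction $v$.

\begin{definition}
Let $\Rel$ be the kernel of $V\otimes V\to R_2$. The {\it quadratic dual} of $R$ is the
graded algebra
$$
A:=T(L)/(\Rel^\perp),
$$
where $T(L)$ is the tensor algebra. Thus $A_1=L$, the space $A_2$ is dual to $\Rel$, and
$A_3$ is dual to $(\Rel\otimes V)\cap(V\otimes\Rel)$.
For $u,v$ in $L$, put $\{u,v\}:=uv+vu\in A_2$.
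\end{definition}

\begin{lemma}
\label{lem:bracket}
One has $\sum_s\{u_s,u'_s\}=0$ in $A$ if and only if $\sum_s Q(u_s,u'_s)=0$ for all $Q$ in $I_2$.
The same holds after any extension of the field $k$.
\end{lemma}
\begin{proof}
The space $\Rel$ maps onto $I_2$. If the bilinear form $\phi$ in $\Rel$ has image $Q$, then it pairs
with $\{u,u'\}$ to give $\phi(u,u')+\phi(u',u)=Q(u,u')$.
\end{proof}

Let $\delta_i$ be the odd derivation of $T(L)$ with $\delta_i(v)=x_i(v)$ for $v$ in $L$. This means that
$\delta_i(aa')=\delta_i(a)a'+(-1)^{\deg a}a\,\delta_i(a')$.
Since $R$ is commutative, the tensors in $\Rel^\perp$ are symmetric, and so they are killed by $\delta_i$.
Therefore $\delta_i$ descends to $A$. One has
$$
\delta_i^2=0\qquad\text{and}\qquad\delta_i\delta_j+\delta_j\delta_i=0,
$$
because the left sides are derivations vanishing on $L$. Define the graded subalgebra
$$
C:=\{a\in A:\delta_i(a)=0\text{ for all }i\}.
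$$
For $J\subseteq\{1,\ldots,n\}$, let $v_J$ and $\delta_J$ denote the products of the $v_j$ and of the $\delta_j$
over $j$ in $J$, taken in increasing order. The next statement is a case of the freeness theorem of
Milnor and Moore \cite[\S4]{MiMo}, with a direct proof.

\begin{lemma}
\label{lem:free}
The $2^n$ elements $v_J$ form a basis of $A$ as a right $C$-module.
\end{lemma}
\begin{proof}
For $z$ in $C$ one has $\delta_J(v_Jz)=\pm z$, while $\delta_J(v_{J'}z)=0$ unless $J\subseteq J'$.
If $\sum_J v_Jz_J=0$ were a nontrivial relation, applying $\delta_J$ for a maximal $J$ with $z_J\neq0$
would give a contradiction.

Given $a\neq0$ in $A$, let $s$ be the largest size of a set $J$ with $\delta_J(a)\neq0$.
Then $\delta_J(a)$ lies in $C$ whenever $|J|=s$. With suitable signs,
$a-\sum_{|J|=s}\pm v_J\delta_J(a)$ is killed by all $\delta_J$ with $|J|\geq s$.
By induction on $s$, the $v_J$ span.
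\end{proof}

\section{Computing Tor}
\label{sec:tor}

Let $\Lambda$ be the exterior algebra over $k$ on $\theta_1,\ldots,\theta_n$.
The Koszul complex $K=R\otimes\Lambda$, with the odd derivation $\partial$ determined by
$\partial\theta_i=x_i$ and $\partial R=0$, has homology $\Tor^S(R,k)$.
The homological degree is the degree in $\Lambda$, which we call the {\it exterior degree}.
We call the degree in $R$ the {\it polynomial degree}.

\begin{remark}[on signs and coefficients]
We compute in the algebra $S\otimes\Lambda\otimes A$ and in its quotient $K\otimes A$.
The $x_i$ are even, the $\theta_i$ and $v_i$ are odd, and the usual sign rule applies.
Thus $S$ is central and $\theta_iv_j=-v_j\theta_i$.
Both $\partial$ and $\delta_i$ extend to odd derivations, with $\partial$ killing $A$ and
$\delta_i$ killing $S\otimes\Lambda$, and they anticommute.

The {\it coefficients} of an element of $S\otimes\Lambda\otimes A$ are the elements of $S\otimes\Lambda$
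that appear when it is expanded in a homogeneous basis of $A$. Their span does not depend on the basis.
\end{remark}

Put $\tau:=\sum_i x_iv_i$. Its square vanishes in $R\otimes A$.
Let $A^\vee$ be the graded dual of $A$, which is a left $A$-module via $(af)(a')=f(a'a)$.
We use Priddy's theorem in the following form \cite{Pri}, \cite[Chapter 2, \S3]{PP}:
if $R$ is Koszul, then $R\otimes A^\vee$, with multiplication by $\tau$ as its differential,
is a resolution of $k$.

\begin{definition}
\label{defn:gauge}
A {\it gauge} is an element $\gamma$ of $\bigoplus_{j}\Lambda^j\otimes A_j$ with constant term $1$ such that
$$
\delta_i(\gamma)=\theta_i\gamma\qquad\text{for }i=1,\ldots,n.
$$
It is even and invertible. Its {\it connection form} is
$$
\mu:=\gamma^{-1}\partial(\gamma)+\gamma^{-1}\tau\gamma\ \in\ S\otimes\Lambda\otimes A .
$$
For a graded quotient $T$ of $S$, let $\BB(T)$ be the $k$-subalgebra of $T\otimes\Lambda$
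generated by the images of the coefficients of $\mu$.
\end{definition}

For example, $(1-\theta_1v_1)\cdots(1-\theta_nv_n)$ is a gauge, because
$\delta_i(1-\theta_iv_i)=\theta_i(1-\theta_iv_i)$ and $\delta_i$ kills the other factors.
In any gauge, the term with $j=1$ is forced to be $-\sum_i\theta_iv_i$. Consequently
\begin{equation}
\label{eq:degrees}
\mu\in\bigoplus_{j\geq1}S_1\otimes\Lambda^j\otimes A_{j+1}.
\end{equation}
So $\BB(T)$ is bigraded, and on it the polynomial degree never exceeds the exterior degree.

\begin{lemma}
\label{lem:mu}
The form $\mu$ lies in $S\otimes\Lambda\otimes C$. In $K\otimes A$ it satisfies
$\partial\mu+\mu^2=0$, and $\BB(R)$ is a subcomplex of $K$.
\end{lemma}
\begin{proof}
Apply $\delta_i$ to the equation $\gamma\mu=\partial(\gamma)+\tau\gamma$. This gives
$$
\theta_i\gamma\mu+\gamma\,\delta_i(\mu)
=-\partial(\theta_i\gamma)+x_i\gamma-\tau\theta_i\gamma
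=\theta_i\bigl(\partial(\gamma)+\tau\gamma\bigr)=\theta_i\gamma\mu ,
$$
so $\delta_i(\mu)=0$. For any left $A$-module $M$, one has an equality of operators on $K\otimes M$:
\begin{equation}
\label{eq:conjugate}
\partial+\mu=\gamma^{-1}\circ(\partial+\tau)\circ\gamma .
\end{equation}
The right side has square zero. Taking $M=A$ and applying the square to $1$ yields
$\partial\mu=-\mu^2$. Hence $\partial$ sends each coefficient of $\mu$ into $\BB(R)$.
\end{proof}

\begin{theorem}
\label{thm:cycles}
Let $R$ be Koszul and let $\gamma$ be any gauge. Then every cycle of $K$ is homologous to a
cycle lying in $\BB(R)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mu}, each left $C$-module $M$ gives a complex $K\otimes M$ with differential
$d=\partial+\mu$. This differential raises the polynomial degree by one.
The construction is exact in $M$, and for $M=k$ it returns $(K,\partial)$.

\vskip .1in
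\noindent
{\sf Step 1.} {\it The homology of $K\otimes C^\vee$ is spanned by $1\otimes\varepsilon$,
where $\varepsilon:C\to k$ is the augmentation.}

Consider $K\otimes A^\vee$ with differential $\partial+\tau$. It is the total complex of a direct sum of
finite-dimensional double complexes. By Priddy's theorem, its homology with respect to $\tau$ is a copy of
$\Lambda$, lying in polynomial degree $0$. All later differentials raise the polynomial degree, and therefore vanish.
So the total homology has dimension $2^n$ and lies in polynomial degree $0$.

By \eqref{eq:conjugate}, the same is true for the differential $d$.
Lemma~\ref{lem:free} shows that, as a left $C$-module, $A^\vee$ is a direct sum of $2^n$ copies of $C^\vee$.
Hence $K\otimes C^\vee$ has one-dimensional homology. The element $1\otimes\varepsilon$ is a cycle by
\eqref{eq:degrees}, and there are no boundaries in polynomial degree $0$.

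\vskip .1in
\noindent
{\sf Step 2.} {\it Suppose that each element of $M$ is killed by $C_j$ for all large $j$.
Then every cycle $z$ of $K\otimes M$ is homologous to a cycle in $\BB(R)\otimes M$.}

We may assume that $z$ is homogeneous of polynomial degree $q$, and we induct on $q$ for all $M$ at once.
The map $m\mapsto(a\mapsto am)$ embeds $M$ in the module $N=C^\vee\otimes_k M$, on which $C$ acts through
the first factor. Both $N$ and $N/M$ satisfy the hypothesis of this step.
By Step~1, the homology of $K\otimes N$ is $1\otimes\varepsilon\otimes M$.

If $q=0$, then $z$ lies in $1\otimes N$, and hence in $1\otimes M$.

If $q>0$, then $z=dw$ for some $w$ in $K\otimes N$ of polynomial degree $q-1$.
The image of $w$ in $K\otimes(N/M)$ is a cycle. By induction, there are $a$ in $\BB(R)\otimes N$ and
$u$ in $K\otimes N$ such that $w':=w-a-du$ lies in $K\otimes M$. Now $z=da+dw'$.
The element $da$ therefore lies in $K\otimes M$. It also lies in $\BB(R)\otimes N$, by Lemma~\ref{lem:mu}.
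So it lies in $\BB(R)\otimes M$, which completes the induction.

\vskip .1in
The theorem is the case $M=k$ of Step~2.
\end{proof}

\begin{remark}[on Lie superalgebras]
The algebra $A$ is the enveloping algebra of the homotopy Lie algebra of $R$.
It is known that $\Tor^S(R,k)$ is the cohomology of the part of this Lie algebra in degrees at least two;
see Gorodentsev, Khoroshkin and Rudakov \cite{GKR}, and \cite[\S10]{Av} for background.
Theorem~\ref{thm:cycles} is a chain-level form of that fact. What we exploit below is the freedom in choosing $\gamma$.
\end{remark}

\section{Choosing a subspace}
\label{sec:subspace}

\subsection{Removing the linear syzygies}

\begin{definition}
For a subspace $W\subseteq L$, let $I_W\subseteq\Sym^2(W^*)$ be the space of restrictions to $W$
of the quadrics in $I_2$. Put
$$
t(W):=\dim L/W,\qquad h(W):=\dim I_W .
$$
Call $W$ {\it syzygy-free} if the multiplication map $I_W\otimes W^*\to\Sym^3(W^*)$ is injective.
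\end{definition}

\begin{proposition}
\label{prop:subspace}
There is a syzygy-free subspace $W$ with
$$
h(W)\leq c\qquad\text{and}\qquad t(W)+h(W)\leq 2c .
$$
\end{proposition}

The first step of the proof is a classical computation with second fundamental forms. Tangent spaces are
used in a similar way by Cohen and Moshkovitz \cite{CM} to bound the slice rank of a tensor.

\begin{proof}
{\sf Step 1.} Let $X\subseteq L$ be an irreducible component of the zero set of $I$ having codimension $c$,
with its reduced structure. Choose a smooth point $p$ of $X$ at which the map
$$
I_2\longrightarrow V,\qquad Q\longmapsto Q(p,-),
$$
has the largest rank that it attains on $X$. Let $W_1$ be the tangent space to $X$ at $p$, so that $t(W_1)=c$.
Since the image of the map annihilates $W_1$, its rank is at most $c$.

We claim that each $Q$ in the kernel vanishes on $W_1$. Near $p$ the kernels form a vector bundle on $X$.
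So there are regular functions $f_a$ near $p$ with
$$
\sum_a f_a(p)Q_a=Q\qquad\text{and}\qquad\sum_a f_a(x)\,Q_a(x,-)=0\ \text{ for $x$ near $p$ in $X$}.
$$
Differentiate the second equation along a tangent vector $u$ in $W_1$. The result is
$Q(u,-)+Q'(p,-)=0$ for some $Q'$ in $I_2$. Now evaluate at $u$. As $Q'(p,u)=0$, we get $2Q(u)=0$.
This proves the claim, and shows that $h(W_1)\leq c$.

\vskip .1in
\noindent
{\sf Step 2.} Suppose that a subspace $W$ is not syzygy-free. Write a nonzero element of the kernel
as a sum of as few simple tensors as possible. This gives a relation $\sum_{a=1}^s P_al_a=0$,
in which the quadrics $P_a\in I_W$ are linearly independent, and so are the linear forms $l_a\in W^*$.
The $l_a$ form a regular sequence, so each $P_a$ lies in the ideal $(l_1,\ldots,l_s)$.
Replacing $W$ by the common kernel of the $l_a$ therefore raises $t$ by $s$ and lowers $h$ by at least $s$.
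Start from $W_1$, and repeat this until the subspace is syzygy-free.
\end{proof}

From now on, fix $W$ as in Proposition~\ref{prop:subspace}, and abbreviate $t=t(W)$ and $h=h(W)$.
Let $Z\subseteq A_2$ be the span of the elements $\{w,w'\}$ with $w,w'$ in $W$.
It is contained in $C$. By Lemma~\ref{lem:bracket} it has dimension $h$, and we fix a basis $z_1,\ldots,z_h$.

\begin{proposition}
\label{prop:central}
Every element of $Z$ commutes in $A$ with every element of $W$.
\end{proposition}
\begin{proof}
The space $Z$ is spanned by the squares $w^2$. So it suffices to show that $w^2u-uw^2$ pairs to zero with each
trilinear form $\phi$ in $(\Rel\otimes V)\cap(V\otimes\Rel)$, for $u,w$ in $W$.
Both $\phi(w,w,u)$ and $\phi(u,w,w)$, as functions on $L\times L$, have the form $\sum_aQ_a(w)l_a(u)$ with
the $l_a$ linear. Their difference therefore restricts to an element of $I_W\otimes W^*$.
This element vanishes when $u=w$, so it lies in the kernel of multiplication. Hence it is zero.
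\end{proof}

\subsection{An exponential map}

In characteristic zero, the next proposition is the Baker-Campbell-Hausdorff formula for
elements whose commutator is central. It is a form of Chevalley's map from an exterior algebra
to a Clifford algebra \cite{Ch}. We construct it by dividing only by $2$.
Here $[\xi,\xi']$ denotes the ordinary commutator.

\begin{proposition}
\label{prop:exp}
There are maps $\exp$ and $e$, from $\Lambda^2\otimes Z$ and $\Lambda^1\otimes W$ respectively to the
even units of $\Lambda\otimes A$, with the following properties.
\begin{enumerate}
\item[(i)] $\exp(\alpha\alpha'z)=1+\alpha\alpha'z$ and $e(\alpha w)=1+\alpha w$, for $\alpha,\alpha'$ in $\Lambda^1$,
$z$ in $Z$ and $w$ in $W$.
\item[(ii)] $\exp(\omega+\omega')=\exp(\omega)\exp(\omega')$.
\item[(iii)] For $\xi,\xi'$ in $\Lambda^1\otimes W$, the commutator $[\xi,\xi']$ lies in $\Lambda^2\otimes Z$, and
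$$
e(\xi+\xi')=e(\xi)\,e(\xi')\,\exp\left(-\tfrac12[\xi,\xi']\right).
$$
\end{enumerate}
Both maps are compatible with extension of the field $k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:central}, the elements $1+\alpha\alpha'z$ commute with one another and with
$\Lambda^1\otimes W$. As a function of any one of $\alpha,\alpha',z$, this expression turns sums into products.
It equals $1$ when $\alpha=\alpha'$, and scalars may be moved between the three arguments.
It therefore extends to a homomorphism $\exp$ on $\Lambda^2\otimes Z$.

For simple tensors $a=\alpha w$ and $a'=\alpha'w'$, one has $[a,a']=-\alpha\alpha'\{w,w'\}$, and hence
\begin{equation}
\label{eq:pair}
(1+a)(1+a')\exp\left(-\tfrac12[a,a']\right)=1+a+a'+\tfrac12(aa'+a'a).
\end{equation}
The right side is symmetric in $a$ and $a'$. It equals $1+(a+a')$ if $\alpha=\alpha'$, and also if $w=w'$.
Given a list of simple tensors $a_1,\ldots,a_s$, form the product
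\begin{equation}
\label{eq:e}
(1+a_1)\cdots(1+a_s)\,\exp\Bigl(-\tfrac12\sum_{i<j}[a_i,a_j]\Bigr).
\end{equation}
By \eqref{eq:pair}, it is unchanged when two adjacent terms are interchanged, or when two adjacent terms
sharing a tensor factor are merged. So it depends only on $\xi=a_1+\cdots+a_s$, and we call it $e(\xi)$.
Concatenating two lists gives (iii).
\end{proof}

\section{Bounding the resolution}
\label{sec:bounds}

\subsection{The adapted gauge}

Put $m=n-t$, and choose the variables so that $v_1,\ldots,v_m$ is a basis of $W$. Define
$$
\begin{aligned}
\tau_W&:=\sum_{i\leq m}x_iv_i, &\qquad \xi&:=-\sum_{i\leq m}\theta_iv_i,\\
\gamma_W&:=e(\xi), & \gamma'&:=(1-\theta_{m+1}v_{m+1})\cdots(1-\theta_nv_n).
\end{aligned}
$$
By \eqref{eq:e}, the element $\gamma_W$ is the product of $(1-\theta_1v_1)\cdots(1-\theta_mv_m)$
and an even element of $\Lambda\otimes C$. Hence
$$
\gamma:=\gamma_W\gamma'
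$$
is a gauge. For the rest of this section, $\mu$ and $\BB(T)$ refer to this gauge.

\begin{lemma}
\label{lem:oneforms}
There are elements $\lambda$ and $\kappa$ of $S_1\otimes\Lambda^1\otimes Z$ such that
$$
\gamma_W^{-1}\tau_W\gamma_W=\tau_W+\lambda
\qquad\text{and}\qquad
\gamma_W^{-1}\partial(\gamma_W)=-\tau_W+\kappa .
$$
\end{lemma}
\begin{proof}
The element $\gamma_W$ is a product of factors of the two forms $1+\alpha w$ and $1+\alpha\alpha'z$.
Conjugation by a factor of either form fixes $S_1\otimes\Lambda^1\otimes Z$ pointwise.
A factor of the second form also commutes with each $u$ in $W$, while
$$
(1+\alpha w)^{-1}\,u\,(1+\alpha w)=u-\alpha\{u,w\}.
$$
This proves the first formula. The second follows from the same observations, together with the identities
$$
\begin{aligned}
(ff')^{-1}\partial(ff')&=f'^{-1}\bigl(f^{-1}\partial f\bigr)f'+f'^{-1}\partial f'
\qquad\text{for even units }f,f',\\
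(1+\alpha w)^{-1}\partial(1+\alpha w)&=(\partial\alpha)\,w-(\partial\alpha)\,\alpha w^2,\\
(1+\alpha\alpha'z)^{-1}\partial(1+\alpha\alpha'z)&=\partial(\alpha\alpha')\,z .
\end{aligned}
$$
\end{proof}

The remaining ingredient of $\mu$ is $\gamma_W^{-1}\tau\gamma_W$. It need not have a simple formula,
but its value at any one point is controlled by the Jacobian matrix there.

\begin{lemma}
\label{lem:point}
Let $S\to F$ be a $k$-algebra homomorphism to a field over which the Jacobian matrix has rank at most $\rho$.
Then the coefficients of $\gamma_W^{-1}\tau\gamma_W$ map into a graded $F$-subalgebra $\EE$ of $F\otimes\Lambda$
which vanishes in degrees greater than $2\rho$, and which has
$$
\dim_F\EE\leq 2^{\rho}\binom{\rho+h}{h}.
$$
\end{lemma}

\begin{proof}
The image of $\tau$ is a point $x$ of $F\otimes L$. By Lemma~\ref{lem:bracket}, the subspace
$$
W_0:=\{w\in F\otimes W:\ wx+xw=0\}
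$$
has codimension $r\leq\rho$ in $F\otimes W$. Choose a basis $u_1,\ldots,u_r$ for a complement, and write
$$
\xi=\xi_0+\xi_1,\qquad \xi_0\in\Lambda^1\otimes W_0,\qquad \xi_1=\sum_{j=1}^r\eta_ju_j,
$$
where the $\eta_j$ lie in $F\otimes\Lambda^1$. Proposition~\ref{prop:exp} gives
$$
\gamma_W=e(\xi_0)\,\zeta,\qquad\text{where }\ \zeta:=e(\xi_1)\exp\left(-\tfrac12[\xi_0,\xi_1]\right).
$$
For $w$ in $W_0$, the point $x$ anticommutes with both $w$ and $\alpha\in F\otimes\Lambda^1$.
So $x$ commutes with $\alpha w$, and then \eqref{eq:e} shows that it commutes with $e(\xi_0)$. Therefore
$$
\gamma_W^{-1}x\gamma_W=\zeta^{-1}x\zeta .
$$

Now write $-\tfrac12[\xi_0,\xi_1]=\sum_{a=1}^h\sigma_az_a$. Each $\sigma_a$ has the form
$\sum_{j=1}^r\alpha_{aj}\eta_j$, with $\alpha_{aj}$ in $F\otimes\Lambda^1$.
Let $\sigma_a^{(i)}$ be the $i^{th}$ elementary symmetric function of the elements
$\alpha_{a1}\eta_1,\ldots,\alpha_{ar}\eta_r$, which commute and have square zero. Then
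$$
\exp(\sigma_az_a)=\sum_i\sigma_a^{(i)}z_a^i
\qquad\text{and}\qquad
\sigma_a^{(i)}\sigma_a^{(i')}=\binom{i+i'}{i}\sigma_a^{(i+i')}.
$$
Let $\EE$ be the subalgebra generated by the $\eta_j$ and the $\sigma_a^{(i)}$.
It contains the coefficients of $\zeta$. It also contains those of $\zeta^{-1}$, since $\zeta-1$ is nilpotent.

The algebra $\EE$ is spanned by the products
$$
\Bigl(\prod_{j\in J}\eta_j\Bigr)\,\sigma_1^{(i_1)}\cdots\sigma_h^{(i_h)},\qquad J\subseteq\{1,\ldots,r\}.
$$
Each term in the expansion of such a product contains $|J|+i_1+\cdots+i_h$ factors taken from $\eta_1,\ldots,\eta_r$.
So the product vanishes unless this number is at most $r$. Both bounds follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For convenience we restate the theorem.

\vskip .1in
\noindent
{\bf Theorem~\ref{thm:main}.}
{\it Let $R=S/I$ be a Koszul algebra of codimension $c$, and let $\fa\subseteq I$ be a
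homogeneous radical ideal. Assume that the Jacobian matrix of $I$ has rank at most $\rho$ over
the residue field of each minimal prime of $\fa$. Then
$$
\pd R\leq 2c+2\rho
\qquad\text{and}\qquad
\sum_i\beta_i(R)\leq 2^{\rho+3c}\binom{2\rho+4c}{2c}\binom{\rho+c}{c}.
$$}

\begin{proof}
Put $T=S/\fa$. The algebra $\BB(R)$ is a bigraded quotient of $\BB(T)$. By Theorem~\ref{thm:cycles},
$\beta_i(R)$ is therefore at most the dimension of the part of $\BB(T)$ in exterior degree $i$.

Since $T$ is reduced, it embeds in the product of the residue fields $F$ of its finitely many minimal primes.
For each such $F$, let $\EE$ be the algebra provided by Lemma~\ref{lem:point}.
Write $\lambda=\sum_a\lambda_az_a$ and $\kappa=\sum_a\kappa_az_a$, where $\lambda_a$ and $\kappa_a$ lie in
$S_1\otimes\Lambda^1$.

\vskip .1in
\noindent
{\sf The projective dimension.}
Lemma~\ref{lem:oneforms} gives
\begin{equation}
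\label{eq:mu}
\mu=\gamma'^{-1}\bigl(\gamma_W^{-1}\tau\gamma_W-\tau_W+\kappa\bigr)\gamma'+\gamma'^{-1}\partial(\gamma').
\end{equation}
So the image of $\BB(T)$ in $F\otimes\Lambda$ lies in the $F$-algebra generated by $\EE$ together with the
$t+h$ one-forms
$$
\theta_{m+1},\ldots,\theta_n,\ \kappa_1,\ldots,\kappa_h .
$$
That algebra vanishes in degrees greater than
$$
P:=t+h+2\rho .
$$
As this holds for every $F$, the algebra $\BB(T)$ vanishes in exterior degrees greater than $P$.
Hence $\pd R\leq P\leq 2c+2\rho$.

\vskip .1in
\noindent
{\sf The Betti numbers.}
Use Lemma~\ref{lem:oneforms} to rewrite \eqref{eq:mu} as
$$
\mu=\gamma'^{-1}(\lambda+\kappa)\gamma'+\mu',
\qquad\text{where }\ \mu':=\gamma^{-1}(\tau-\tau_W)\gamma+\gamma'^{-1}\partial(\gamma').
$$
The point of this decomposition is that $\mu'$ involves only the $t$ variables $x_{m+1},\ldots,x_n$.
Let $T'$ be the subalgebra of $T$ that they generate.
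Let $\BB'\subseteq T'\otimes\Lambda$ be the $k$-subalgebra generated by $\theta_{m+1},\ldots,\theta_n$ and the
coefficients of $\mu'$. Let $\BB'_{\leq P}$ be its part of polynomial degree at most $P$.

By \eqref{eq:degrees} and the previous step, $\BB(T)$ vanishes in polynomial degrees greater than $P$.
The one-forms $\lambda_a+\kappa_a$ have square zero, and so
$$
\BB(T)\ \subseteq\ \sum_{J\subseteq\{1,\ldots,h\}}\Bigl(\prod_{a\in J}(\lambda_a+\kappa_a)\Bigr)\,\BB'_{\leq P}.
$$
Thus $\dim_k\BB(T)\leq 2^h\dim_k\BB'_{\leq P}$.

Next, note that $\gamma_W^{-1}(\tau-\tau_W)\gamma_W=\gamma_W^{-1}\tau\gamma_W-\tau_W-\lambda$.
So the image of $\BB'$ in $F\otimes\Lambda$ lies in the $F$-algebra $\EE'$ generated by $\EE$, the forms
$\theta_{m+1},\ldots,\theta_n$, and the forms $\lambda_1,\ldots,\lambda_h$. This algebra has dimension at most
$$
D:=2^{t+h+\rho}\binom{\rho+h}{h}.
$$
Since $k$ is infinite, a general $k$-linear map $\pi:\Lambda\to k^D$ becomes injective on $\EE'$ after
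extending scalars to $F$. One can choose $\pi$ so that this holds for all of the finitely many fields $F$.
An element of $\BB'$ killed by $1\otimes\pi$ then vanishes over every $F$, and hence is zero.
So $1\otimes\pi$ embeds $\BB'_{\leq P}$ in the direct sum of $D$ copies of $T'_{\leq P}$. It follows that
$$
\sum_i\beta_i(R)\ \leq\ 2^h\,D\,\binom{P+t}{t}\ =\ 2^{\rho+t+2h}\binom{P+t}{t}\binom{\rho+h}{h}.
$$
Finally, Proposition~\ref{prop:subspace} gives $h\leq c$, $t\leq 2c$, $t+2h\leq 3c$ and $P\leq 2\rho+2c$.
\end{proof}

\subsection{Deduction of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:reduced}]
Take $\fa=I$, and let $\pp$ be a minimal prime of $I$. The ideal $\pp S_\pp$ is generated by at most $b$ elements.
Modulo $\pp$, the differential of any element of $\pp$ is a linear combination of the differentials of these generators.
So Theorem~\ref{thm:main} applies with $\rho=b$. Its second bound is then at most
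$$
2^{b+3c}\cdot 2^{2b+4c}\cdot 2^{b+c}=2^{4b+8c}\leq 2^{12b}.
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vanishing}]
By Corollary~\ref{cor:reduced} and the Auslander-Buchsbaum formula, the coordinate ring $R$ has depth at least $N+1-4b$.
For $1\leq i\leq N-1$, one has $H^i(\PP^N,\mathcal I_X(j))\cong H^i_\mm(R)_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Take $\fa=0$. The field $k(Q_1,\ldots,Q_g)$ has transcendence degree $\ell$ over the perfect field $k$.
So the differentials $dQ_a$ span a space of dimension at most $\ell$, and Theorem~\ref{thm:main} applies with $\rho=\ell$.
Writing $\mathrm{e}$ for Euler's number and using $c\leq\ell$, one has
$$
2^{3c}\binom{2\ell+4c}{2c}\binom{\ell+c}{c}
\leq 8^c\left(\frac{3\mathrm{e}\ell}{c}\right)^{2c}\left(\frac{2\mathrm{e}\ell}{c}\right)^{c}
=(144\,\mathrm{e}^3)^c\left(\frac{\ell}{c}\right)^{3c}.
$$
It remains to note that $144\,\mathrm{e}^3<15^3$.
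\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ACI}]
Part (i) is immediate from Corollary~\ref{cor:reduced}, as is part (ii) when $i>4b$.
For $i\leq 4b$ in the stated range,
$$
\binom gi\geq\left(\frac gi\right)^i\geq\left(\frac g{4b}\right)^i\geq 2^{12b}\geq\beta_i(R).
$$
For (iii), Corollary~\ref{cor:all} and $\ell\leq g$ give $\log_2\sum_i\beta_i(R)\leq g+3c\log_2(15g/c)$.
\end{proof}

\section{Some examples}
\label{sec:examples}

We end by indicating how close the bounds are to the truth.

\begin{example}
Let $I=(yx_1,\ldots,yx_g)$, so that $c=1$ and $b=\ell=g$. The hyperplane $W=\{y=0\}$ is syzygy-free, with $t=1$ and $h=0$.
The ideal $I$ is isomorphic as a module to $(x_1,\ldots,x_g)$, and hence $\beta_i(R)=\binom gi$.
So the factor $2^\ell$ in Corollary~\ref{cor:all} cannot be replaced by a smaller exponential.
This example also shows that $b$ cannot be replaced by $c$ in Corollary~\ref{cor:reduced}.
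\end{example}

\begin{example}
The ideal $(x_1,\ldots,x_c)\cap(y_1,\ldots,y_c)$ defines two disjoint linear spaces in $\PP^{2c-1}$.
Its quotient is a reduced Koszul algebra of depth one, with $b=c$ and $\pd R=2c-1$.
So the best constant in the inequality $\pd R\leq 4b$ lies between $2$ and $4$.
\end{example}

\begin{example}
The pinched Veronese ring is generated by the nine cubic monomials in $x,y,z$ other than $xyz$.
It is Koszul by a theorem of Caviglia \cite{Cav}. It has codimension $6$. It differs from the full Veronese ring only
in degree one, so it has depth $1$ and projective dimension $8$. Its tensor powers are Koszul affine semigroup rings
with $\pd R=4c/3$. Hence no bound of the form $c+o(c)$ holds for Koszul domains.
\end{example}

\begin{remark}[on the field]
All of the invariants above are unchanged by extension of the ground field.
Corollary~\ref{cor:all} therefore holds over every field of characteristic other than two,
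and Corollary~\ref{cor:reduced} holds whenever $R$ is geometrically reduced.
We divided by $2$ in Section~\ref{sec:subspace}, and we do not know whether these bounds persist in characteristic two.
\end{remark}

These examples suggest two questions. Does every reduced Koszul algebra satisfy $\pd R\leq 2b-1$?
And is $\pd R$ bounded linearly in $c$ for Koszul algebras that are unmixed but not reduced?

\end{document}
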